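\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dn}{{\downarrow}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\begin{document}

\title[Incompleteness of the $\omega$-Rule]{Incompleteness of the $\omega$-Rule for Sensible $\lambda$-Theories}
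\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\omega$-rule makes arithmetic complete, and in the $\lambda$-calculus it generates $\Pi^1_1$-complete theories. We prove that G\"odel incompleteness nevertheless survives it: no recursively enumerable set of equations generates, with the $\omega$-rule, a consistent theory that identifies the unsolvable terms. The reason is that, for any one observation, two computable premises of the rule do the work of all of them. In the other direction, adding one equation to $\HH\omega$ axiomatizes Morris's observational equivalence, and one equation with the $\omega$-rule axiomatizes a Hilbert--Post complete theory which is not sensible.
\end{abstract}

\maketitle

\section{Introduction}

A prover that reasons about programs needs some way to pass from instances to general laws. The $\omega$-rule is a very generous way of doing so. In the $\lambda$-calculus it infers $P=Q$ from the equations $PZ=QZ$, one for each closed term $Z$. In arithmetic the corresponding rule removes incompleteness altogether, since it derives every true sentence from finitely many axioms. One may hope for the same in the $\lambda$-calculus, namely an effective stock of equations from which the rule derives all laws of program equivalence. Intrigila and Statman \cite{IS06} suggest the rule as an alternative to induction, and ask for an exact assessment of its logical power.

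Most of what is known points to great power. The rule is not admissible in $\lambda\beta\eta$ \cite{Pl74}, nor in $\HH\eta$ \cite{BBKV78}, where $\HH$ is the theory that identifies the unsolvable terms. Settling two conjectures of Barendregt, Intrigila and Statman proved that its consequences are $\Pi^1_1$-complete over $\HH$ \cite{IS06}, and even over pure $\beta$-conversion \cite{IS09}. Over B\"ohm tree equality it yields exactly Morris's observational equivalence \cite{IMP19}. On the other side, some particular consistent r.e.\ theories are closed under the rule \cite{IS05}. The standard program equivalences are only $\Pi^0_2$, so complexity is no obstacle to deriving them from r.e.\ axioms.

Here we prove that this is impossible. \emph{No r.e.\ set of equations generates, with the $\omega$-rule, a consistent theory containing $\HH$} (Theorem~\ref{main}). In particular the theory of Scott's $D_\infty$ has no such axiomatization. This follows from an elimination theorem, which holds for every set of axioms: what an infinite proof says about any one observation has a finite proof (Theorem~\ref{elim}). We also get the theorems of G\"odel and Rosser in their usual strength. Over any r.e.\ set of observationally valid equations, some term can consistently be given arbitrary values in the presence of the rule. If ZFC is consistent, then all the equations that ZFC proves valid, together with the rule, do not show that the search for a contradiction in ZFC diverges.

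The main step is Theorem~\ref{two}. From a context that tells $P$ from $Q$ we compute two arguments, one of which preserves the difference. That some argument does so is classical (\cite{Wa76}, \cite{Ba84} Section 17.2). The classical proof starts from a node where the two B\"ohm trees differ, and such a node cannot in general be found effectively.

The last two sections show that the rule does give completeness once either hypothesis is dropped. With the non-effective axioms of $\HH$, one more equation yields Morris's equivalence (Theorem~\ref{morris}). Without sensibility, a single equation yields a maximal consistent theory, which is the theory of a Scott-continuous model (Theorem~\ref{complete}).

\section{The Systems $\A\omega$}

Our general reference is \cite{Ba84}. We use the following conventions.
\begin{enumerate}[$\bullet$]
\item Terms called $X$ or $Y$ may be open. Terms called by other capital letters are closed unless stated otherwise, and equations are between closed terms.
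\item $E_0,E_1,\dots$ is an effective list of the closed terms.
\item $\num{k}$ is the $k$-th Church numeral, $x^{\mathrm s}$ is the successor combinator applied to $x$, and $\code{M}$ is the numeral of the G\"odel number of $M$.
\item $\I\equiv\lambda x.x$, $\Om\equiv(\lambda x.xx)(\lambda x.xx)$, $[X,Y]\equiv\lambda z.zXY$, and $\Th$ is Turing's fixed point combinator.
\item $\U^n_i\equiv\lambda y_1\dots y_n.y_i$ and $\T_n\equiv\lambda y_1\dots y_nz.zy_1\dots y_n$.
\item $X\Om^{n}$ is $X$ applied to $n$ copies of $\Om$.
\end{enumerate}
Unsolvability is preserved by $\beta\eta$-conversion, substitution, abstraction and application to arguments. The next fact combines the $\lambda$-definability of partial recursive functions with Kleene's enumerator (\cite{Ba84} Sections 8.1 and 8.4). It lets us name the result of a search without knowing whether the search ends.

\begin{fact}\label{search}
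Let $f$ be a partial recursive function from tuples of numbers to closed terms. There is a term $F$ such that $F\num{n_1}\dots\num{n_r}=_\beta f(n_1,\dots,n_r)$ when this value is defined, and $F\num{n_1}\dots\num{n_r}$ is unsolvable otherwise.
\end{fact}

\begin{defi}
Let $\A$ be a set of equations. Then $\A\omega$ is the least equivalence relation on closed terms which contains $\A$ and $=_\beta$, and is closed under the rules
\[
\frac{M=N}{CM=CN}\qquad\qquad
\frac{PZ=QZ\quad\text{for all closed }Z}{P=Q}\ .
\]
It is \emph{consistent} if it does not contain all equations, and \emph{sensible} if it contains $M=\Om$ for all unsolvable $M$.
\end{defi}

This agrees with the usual definition (compare \cite{IS06} Section 3). Indeed, if open terms are related when all their closed instances are, the $\omega$-rule makes the relation compatible with abstraction.

\begin{defi}
$C$ \emph{tells $P$ from $Q$} if $CP$ is solvable and $CQ$ is unsolvable. The equation $P=Q$ is \emph{valid} if no $C$ tells either side from the other.
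\end{defi}

The valid equations form the theory $\HH^*$, which contains $\HH$ and is the theory of $D_\infty$ \cite{Hy76,Wa76}.

\begin{prop}\label{sensvalid}
If $\A\omega$ is consistent and sensible, then its equations are valid.
\end{prop}

\begin{proof}
Otherwise it equates a solvable term with an unsolvable one. Applying both to suitable arguments we get $\I=\Om$. Hence $M=\Om M=\Om$ for every $M$.
\end{proof}

\section{Tokens}\label{tokens}

We need two extensional models, both of the kind described in \cite{Kr93,Br16}. \emph{Tokens} are the finite expressions
\[
\alpha\ ::=\ {*}\ \mid\ a\to\alpha\ \mid\ \langle\alpha\rangle ,
\]
where $a$ is a finite set of tokens. The third form is used only in Section~\ref{last}. Each token has a finite set $\alpha^-$ of premises and a conclusion $\alpha^+$:
\[
\begin{array}{lll}
{*}^-=\emptyset, & (a\to\alpha)^-=a, & \langle\alpha\rangle^-=\{\langle\alpha\rangle\},\\
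{*}^+={*}, & (a\to\alpha)^+=\alpha, & \langle\alpha\rangle^+=\alpha .
\end{array}
\]
Let $\le$ be the greatest relation such that $\alpha\le\beta$ holds iff $\alpha^+\le\beta^+$ and each member of $\beta^-$ is $\le$ some member of $\alpha^-$. It is a preorder in which $*$ is greatest. It is decidable, because $\alpha\le\beta$ depends only on the subexpressions of $\alpha$ and $\beta$.

A \emph{web} is an r.e.\ set $\W$ of tokens which contains $*$ and is closed under $\to$ and under subexpressions. Let $D(\W)$ be the lattice of downward closed subsets of $\W$, and let $\dn$ denote downward closure in $\W$. The top element is $\top=\dn\{*\}$. For $u,v\in D(\W)$ and Scott-continuous $f$, put
\[
u\cdot v=\dn\{\alpha^+:\alpha\in u,\ \alpha^-\subseteq v\},\qquad
\lambda f=\{\alpha:\alpha^+\in f(\dn\alpha^-)\}.
\]
In the first formula it is enough to let $\alpha$ range over any set whose downward closure is $u$. Continuity gives $(\lambda f)\cdot v=f(v)$, and the definition of $\le$ gives
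\begin{equation}\label{ext}
\alpha\in u\iff\alpha^+\in u\cdot\dn\alpha^- .
\end{equation}
So $D(\W)$ is order-isomorphic to its lattice of continuous self-maps, and is a model of $\lambda\beta\eta$. We write $\sem X\rho$ for the value of $X$ in the environment $\rho$. By induction on $X$, this set is r.e., uniformly in $X$ and in finite sets generating the values of its free variables.

Let $\W_0$ be the web of tokens in which $\langle\ \rangle$ does not occur. Then $D(\W_0)$ is Scott's $D_\infty$ over the two-point lattice \cite{Kr93,Br16}. An \emph{approximant} of a term is a finite initial part of its B\"ohm tree, with $\Om$ in place of the missing subtrees.

\begin{fact}[Hyland, Wadsworth; see \cite{Ba84} Chapter 19]\label{approx}
In $D_\infty$, unsolvable terms denote $\emptyset$ and closed solvable terms do not. Moreover $\sem X\rho$ is the union of the sets $\sem Y\rho$, where $Y$ ranges over the approximants of $X$.
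\end{fact}

Until Section~\ref{last} we work in $D_\infty$. For $\alpha\in\W_0$ put $\alpha^{(1)}=\alpha^-$ and $\alpha^{(i+1)}=(\alpha^+)^{(i)}$. Almost all of these sets are empty, and their members are proper subexpressions of $\alpha$.

\begin{lem}\label{top}
Let $u\in D_\infty$.
\begin{enumerate}[\rm(1)]
\item For each $\alpha$ and all sufficiently large $k$, we have $\alpha\in u$ iff $u\cdot\dn\alpha^{(1)}\cdots\dn\alpha^{(k)}=\top$.
\item Let $v_1,v_2,\ldots\in D_\infty$, with $v_i=\emptyset$ for $i>m$. Then $u\cdot v_1\cdots v_m=\top$ iff some $\beta\in u$ has $\beta^{(i)}\subseteq v_i$ for all $i\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), iterate (\ref{ext}) until the conclusion is $*$. For (2), iterate the definition of application, and note that $*\le\delta$ iff all $\delta^{(i)}$ are empty.
\end{proof}

\section{Nakajima Trees}

We use the infinitely $\eta$-expanded B\"ohm trees of \cite{Na75}. A \emph{node} is a finite sequence of positive integers, and $\varepsilon$ is the empty node. Fix distinct variables $x_{\sigma,j}$, for all nodes $\sigma$ and all $j\ge1$.

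\begin{defi}
For closed $M$ we define possibly open terms $M_\sigma$ and \emph{labels} $\ell_M(\sigma)$. Put $M_\varepsilon\equiv M$. Suppose that $M_\sigma$ is defined and has the principal head normal form
\[
\lambda x_{\sigma,1}\dots x_{\sigma,p}.\,hX_1\dots X_q .
\]
We call $p$ the \emph{arity} of $M$ at $\sigma$. With $d=q-p$, put $\ell_M(\sigma)=(h,d)$ and
\[
M_{\sigma i}\equiv X_i\quad(i\le q),\qquad M_{\sigma i}\equiv x_{\sigma,i-d}\quad(i>q).
\]
If $M_\sigma$ is undefined or unsolvable, then $\ell_M(\sigma)$ and all $M_{\sigma i}$ are undefined.
\end{defi}

The label is a partial recursive function of $M$ and $\sigma$. The free variables of $M_\sigma$ have the form $x_{\tau,j}$, with $\tau$ a proper prefix of $\sigma$. For every $k\ge p$,
\begin{equation}\label{unfold}
M_\sigma\,x_{\sigma,1}\dots x_{\sigma,k}=_\beta h\,M_{\sigma1}\dots M_{\sigma(k+d)} .
\end{equation}

Given a triple $(\sigma,\rho,\alpha)$, let $\rho'$ be obtained from $\rho$ by giving each $x_{\sigma,j}$ the value $\dn\alpha^{(j)}$. If $\ell_M(\sigma)=(h,d)$, then
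\begin{equation}\label{step}
\alpha\in\sem{M_\sigma}\rho\iff
\exists\beta\in\rho'(h)\ \ \forall i\ \ \beta^{(i)}\subseteq\sem{M_{\sigma i}}\rho' .
\end{equation}
To see this, take $k$ large in (\ref{unfold}) and use the two parts of Lemma~\ref{top}. The second part applies because $\sem{M_{\sigma i}}\rho'=\dn\alpha^{(i-d)}=\emptyset$ for $i>k+d$.

\begin{defi}
An \emph{$M$-certificate} for $(\sigma,\rho,\alpha)$ is defined inductively. It consists of the label $\ell_M(\sigma)=(h,d)$, which must be defined, a token $\beta\in\rho'(h)$, and an $M$-certificate for $(\sigma i,\rho',\gamma)$ for each $i$ and each $\gamma\in\beta^{(i)}$.
\end{defi}

A certificate is a finite tree. It depends on $M$ only through the labels occurring in it.

\begin{lem}\label{cert}
Let $M_\sigma$ be defined. Then $\alpha\in\sem{M_\sigma}\rho$ iff $(\sigma,\rho,\alpha)$ has an $M$-certificate.
\end{lem}

\begin{proof}
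From right to left, use (\ref{step}) and induction on the certificate.

For the converse, suppose first that $M_\sigma$ is a variable, and argue by induction on $\alpha$. Take $\beta=\alpha$. Each $M_{\sigma i}$ is the variable $x_{\sigma,i}$, whose value in $\rho'$ contains $\alpha^{(i)}$. So the induction hypothesis supplies the remaining certificates.

In general, $\alpha\in\sem Y\rho$ for some approximant $Y$ of $M_\sigma$, and we argue by induction on $Y$. Since $Y$ is not $\Om$, it has the form $\lambda x_{\sigma,1}\dots x_{\sigma,p}.hY_1\dots Y_q$, where $Y_i$ is an approximant of $M_{\sigma i}$. The computation that gave (\ref{step}) applies to $Y$ as well. It yields $\beta\in\rho'(h)$ with $\beta^{(i)}\subseteq\sem{Y_i}\rho'$ for $i\le q$ and $\beta^{(i)}\subseteq\sem{M_{\sigma i}}\rho'$ for $i>q$. Use the induction hypothesis for $i\le q$, and the case of a variable for $i>q$.
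\end{proof}

\begin{prop}\label{support}
Given $C$ and $P$ with $CP$ solvable, one can compute a finite prefix-closed set $\Sigma\subseteq\operatorname{dom}\ell_P$ such that $CQ$ is solvable whenever $\ell_Q$ is defined and equal to $\ell_P$ on $\Sigma$.
\end{prop}

\begin{proof}
Since $\sem{CP}\ne\emptyset$, some $\delta\in\sem C$ has $\delta^-\subseteq\sem P$. Let $\rho_0$ be everywhere $\emptyset$. Search for $\delta\in\sem C$ together with $P$-certificates for $(\varepsilon,\rho_0,\alpha)$, for all $\alpha\in\delta^-$. All the environments involved are finitely generated, so these conditions are r.e., and the search succeeds by Lemma~\ref{cert}. Let $\Sigma$ be the set of nodes occurring in the certificates found. If $\ell_Q$ equals $\ell_P$ on $\Sigma$, they are also $Q$-certificates. Then $\delta^+\in\sem{CQ}$, and $CQ$ is solvable.
\end{proof}

We say that $P$ and $Q$ \emph{clash} if, at some node, their labels are both defined and are different.

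\begin{lem}\label{eta}
Suppose that $P$ and $Q$ do not clash, that $P_\sigma$ is a variable $x$, and that $Q_\sigma$ is defined. Then $\sem{Q_\sigma}\rho\subseteq\rho(x)$ for all $\rho$.
\end{lem}

\begin{proof}
The function $\ell_P$ is defined at $\sigma$ and at all its extensions. So every $Q$-certificate for $(\sigma,\rho,\alpha)$ is a $P$-certificate. Apply Lemma~\ref{cert}.
\end{proof}

\section{B\"ohm's Construction}

We recall B\"ohm's method for bringing a node to the head of a term (\cite{Bo68}, \cite{Ba84} Sections 10.3 and 10.4). Usually the arguments are chosen with knowledge of both terms to be compared. We shall also have to choose them knowing only one.

Fix $P$ and $\sigma=i_1\dots i_r\in\operatorname{dom}\ell_P$. For $0\le t\le r$ let $\sigma_t$ be the prefix of length $t$, let $\ell_P(\sigma_t)=(h_t,d_t)$, and write $x^t_j$ for $x_{\sigma_t,j}$. Call $k\ge1$ \emph{large for $P$} if it is at least the arity of $P$ at every $\sigma_t$, and $k+d_t\ge i_{t+1}$ for $t<r$. Fix such a $k$. Then each $h_t$ is some $x^{t'}_j$ with $t'\le t$ and $j\le k$.

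A \emph{spine} is a closed term $Y_0$ built from a term $Y_r$ by the clauses
\[
Y_t\equiv\lambda x^t_1\dots x^t_k.\,h_t\,Y_{t,1}\dots Y_{t,k+d_t},
\qquad Y_{t,i_{t+1}}\equiv Y_{t+1}\qquad(t<r).
\]
The remaining $Y_{t,i}$ are its \emph{side terms}. By (\ref{unfold}), $P$ is $\beta\eta$-equal to the spine with $Y_r\equiv P_\sigma$ and side terms $P_{\sigma_ti}$.

To each variable $x=x^t_j$, with $t\le r$ and $j\le k$, assign a number $n(x)$ which is at least every $k+d_{t'}$. Let $\theta$ substitute $\T_{n(x)}$ for each such $x$. We define lists of arguments.
\begin{enumerate}[$\bullet$]
\item $\vec K_t$ is $x^t_1\theta,\dots,x^t_k\theta$.
\item For $t<r$, $\vec J_t$ consists of $n(h_t)-k-d_t$ copies of $\I$, followed by $\U^{n(h_t)}_{i_{t+1}}$.
\item $\vec L$ is $\vec K_0\vec J_0\dots\vec K_{r-1}\vec J_{r-1}\vec K_r$.
\end{enumerate}
For every spine we have $(Y_t\theta)\vec K_t\vec J_t=_\beta Y_{t+1}\theta$, and therefore
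\begin{equation}\label{out}
Y_0\vec L=_\beta(Y_r\theta)\vec K_r .
\end{equation}
In particular $P\vec L$ is $\beta\eta$-equal to $\T_{n(h_r)}$ applied to $k+d_r$ closed terms. Put $s=n(h_r)-k-d_r$. It follows that, for $m\ge s$,
\begin{equation}\label{head}
P\vec LN_0\dots N_m\ =_{\beta\eta}\ N_s\text{ applied to }n(h_r)+m-s\text{ arguments.}
\end{equation}
So the choice of $N_s$ alone can make this term equal to any given closed term.

We say that a nonempty list $\vec N$ \emph{separates} $P$ from $Q$ if $P\vec N=_{\beta\eta}\I$ and $Q\vec N=_{\beta\eta}\Om$. The next lemma is the classical separation theorem \cite{Bo68,CDR78}.

\begin{lem}\label{bohm}
If $P$ and $Q$ clash, then some list separates $P$ from $Q$.
\end{lem}

\begin{proof}
Let $\sigma$ be a shortest node with different labels, $(h,d)$ for $P$ and $(h',d')$ for $Q$. Take $k$ large for both terms. Choose the numbers $n(x)$ large enough for both, with $n(h)-d\ne n(h')-d'$. This is automatic if $h=h'$. The list $\vec L$ is the same for $P$ and $Q$, while the indices $s$ and $s'$ given by (\ref{head}) are different. Take $m=\max(s,s')$. Choose $N_s$ to produce $\I$ from $P$, and $N_{s'}$ to produce $\Om$ from $Q$.
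\end{proof}

In the following lemma nothing bounds the arities of $Q$.

\begin{lem}\label{probe}
Given $P$ and $\sigma\in\operatorname{dom}\ell_P$, one can compute a number $n_0$, and for each $n\ge n_0$ a list $\vec N$, such that:
\begin{enumerate}[\rm(1)]
\item $P\,\T_n\vec N=_{\beta\eta}\I$;
\item $Q\,\T_n\vec N$ is unsolvable whenever $Q$ does not clash with $P$ and $Q_\sigma$ is defined and unsolvable.
\end{enumerate}
\end{lem}

\begin{proof}
Take $k$ large for $P$, let $n_0=\max_t(k+d_t)$, and put $n(x)=n$ for all $x$. The list $\vec L$ begins with $\T_n$. By (\ref{head}) it extends to a list $\T_n\vec N$ satisfying (1).

Let $Q$ be as in (2). Its labels at the proper prefixes of $\sigma$ are defined, so they are those of $P$. Consider the spine with $Y_r\equiv\Om$ in which every side term is a constant denoting $\top$. We claim that
\[
\sem{Q_{\sigma_t}}\rho\subseteq\sem{Y_t}\rho\qquad\text{for all $\rho$ and all $t\le r$.}
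\]
We argue by downward induction on $t$. For $t=r$ the left side is empty. Let $t<r$, and let $k'\ge k$ be at least the arity of $Q$ at $\sigma_t$. Then
\begin{align*}
Q_{\sigma_t}x^t_1\dots x^t_{k'}&=_\beta h_t\,Q_{\sigma_t1}\dots Q_{\sigma_t(k'+d_t)},\\
Y_t\,x^t_1\dots x^t_{k'}&=_\beta h_t\,Y_{t,1}\dots Y_{t,k+d_t}\,x^t_{k+1}\dots x^t_{k'} .
\end{align*}
The value of the $i$-th argument of $h_t$ in the first line is included in that of the $i$-th argument in the second. For $i=i_{t+1}$ this is the induction hypothesis. For the other $i\le k+d_t$ the second value is $\top$. For $i>k+d_t$ we have $P_{\sigma_ti}\equiv x^t_{i-d_t}$, and Lemma~\ref{eta} applies. No $x^t_j$ is free in $Q_{\sigma_t}$ or in $Y_t$, so the claim follows by monotonicity and (\ref{ext}).

By the claim and (\ref{out}), $\sem{Q\vec L}\subseteq\sem{Y_0\vec L}=\sem{\Om\vec K_r}=\emptyset$. Hence $Q\vec L$ is unsolvable, and so is $Q\,\T_n\vec N$.
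\end{proof}

\section{Two Premises Suffice}

\begin{thm}\label{two}
From any closed terms $P,Q,C$ one can compute closed terms $Z_1,D_1,Z_2,D_2$ with the following property. If $C$ tells $P$ from $Q$, then $D_i$ tells $PZ_i$ from $QZ_i$ for $i=1$ or $i=2$.
\end{thm}

\begin{proof}
We describe two searches, each of which may return a pair $(Z,D)$.

The first search waits for $CP$ to reach a head normal form. It then computes the set $\Sigma=\{\tau_1,\dots,\tau_m\}$ of Proposition~\ref{support}. It chooses one $n$ to which Lemma~\ref{probe} applies at all the $\tau_j$, and computes the corresponding lists $\vec N^1,\dots,\vec N^m$. It returns
\[
Z\equiv\T_n,\qquad
D\equiv\lambda u.\,u\vec N^1\bigl(u\vec N^2(\cdots(u\vec N^m\,\I)\cdots)\bigr).
\]
The second search looks for a list $N_0,\dots,N_l$ which separates $P$ from $Q$. It returns $Z\equiv N_0$ and $D\equiv\lambda u.uN_1\dots N_l$.

By Fact~\ref{search} we can write down terms $Z_i,D_i$, each of the form $F\code P\code Q\code C$, which $\beta$-convert to the results of the $i$-th search if that search ends. Thus the four terms are total recursive functions of $P,Q,C$.

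Assume that $C$ tells $P$ from $Q$. We distinguish two cases.

\medskip\noindent\textbf{Case 1.} Some list separates $P$ from $Q$.

The second search ends, and $D_2$ tells $PZ_2$ from $QZ_2$.

\medskip\noindent\textbf{Case 2.} No list separates $P$ from $Q$.

The first search ends, and $D_1(PZ_1)=_{\beta\eta}\I$. Put $R_j\equiv Q\,\T_n\vec N^j$, so that
\[
D_1(QZ_1)=_\beta R_1(R_2(\cdots(R_m\I)\cdots)).
\]
We show that this term is unsolvable.

By Lemma~\ref{bohm}, $P$ and $Q$ do not clash. Since $CQ$ is unsolvable, Proposition~\ref{support} shows that $\ell_Q$ is undefined somewhere on $\Sigma$. Let $\tau_j$ be a shortest such node. Then $Q_{\tau_j}$ is defined and unsolvable, so $R_j$ is unsolvable by Lemma~\ref{probe}.

Next, no $R_i$ clashes with $\I$. Otherwise some list would separate $\I$ from $R_i$, and by appending it to $\T_n\vec N^i$ we would separate $P$ from $Q$. Hence each $R_i$ is either unsolvable or has a head normal form whose head is its first bound variable. In both cases $R_i$ maps unsolvable terms to unsolvable terms. Since $R_j(\cdots)$ is unsolvable, so is $R_1(\cdots(R_j(\cdots))\cdots)$.
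\end{proof}

\section{Finite Form for $\A\omega$ Proofs}

Take one propositional letter $\Sol(M)$ for each closed term $M$. In the \emph{intended} valuation it is true iff $M$ is solvable.

\begin{defi}
For a set $\A$ of equations, $\Gamma(\A)$ consists of the following propositional formulas.
\begin{enumerate}[(1)]
\item $\Sol(\I)$, $\neg\Sol(\Om)$, and $\Sol(M)\leftrightarrow\Sol(N)$ whenever $M=_\beta N$.
\item $\Sol(CM)\leftrightarrow\Sol(CN)$, for every $C$ and every equation $M=N$ of $\A$.
\item For all $P,Q,C$, with $Z_i,D_i$ as in Theorem~\ref{two},
\[
\Sol(CP)\wedge\neg\Sol(CQ)\ \to\
\bigvee_{i=1,2}\bigl(\Sol(D_i(PZ_i))\wedge\neg\Sol(D_i(QZ_i))\bigr).
\]
\end{enumerate}
We write $M\approx_\A N$ if $\Sol(M)\leftrightarrow\Sol(N)$ is a tautological consequence of finitely many members of $\Gamma(\A)$.
\end{defi}

This is an equivalence relation, and it can be enumerated from any enumeration of $\A$.

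\begin{thm}[Elimination of the $\omega$-rule]\label{elim}
Let $\A$ be any set of equations.
\begin{enumerate}[\rm(1)]
\item If $M=N$ belongs to $\A\omega$, then $CM\approx_\A CN$ for every $C$, and $M\approx_\A N$.
\item If $\Gamma(\A)$ is satisfiable, then $\A\omega$ is consistent.
\item If the equations of $\A$ are valid, then the intended valuation satisfies $\Gamma(\A)$. In particular $\approx_\A$ does not relate a solvable term to an unsolvable one.
\end{enumerate}
\end{thm}

\begin{proof}
Fix any valuation satisfying $\Gamma(\A)$. Write $M\sim N$ if $\Sol(CM)$ and $\Sol(CN)$ have the same truth value for all $C$. This equivalence relation contains $=_\beta$ and $\A$. If $M\sim N$ then $C'M\sim C'N$, because $C(C'M)=_\beta(\lambda x.C(C'x))M$. If $P\not\sim Q$, then a formula of the third kind, for $(P,Q,C)$ or for $(Q,P,C)$, gives a term $Z$ with $PZ\not\sim QZ$. So $\sim$ is closed under the $\omega$-rule, and it contains $\A\omega$.

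This holds for every valuation satisfying $\Gamma(\A)$, so (1) follows by propositional compactness; for its last assertion take $C\equiv\I$. Since $\I\not\sim\Om$, we get (2). Part (3) follows from Theorem~\ref{two} and the definition of validity.
\end{proof}

\begin{rem}
The finite proof can be seen inside the infinite one. To show that $C$ does not tell the left side of a conclusion from the right side, we need only two premises of each $\omega$-rule, each with one new context. The part of the proof tree that we visit is well founded and finitely branching, and hence finite, whatever the ordinal of the proof.
\end{rem}

\section{Incompleteness}

\begin{thm}\label{main}
There is no r.e.\ set $\A$ of equations such that $\A\omega$ is consistent and sensible. More precisely, an oracle can enumerate a set $\A$ with $\A\omega$ consistent and sensible if and only if it computes the halting problem.
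\end{thm}

\begin{proof}
Let $\A\omega$ be consistent and sensible. By Proposition~\ref{sensvalid} the equations of $\A$ are valid. By Theorem~\ref{elim}, $M$ is unsolvable iff $M\approx_\A\Om$. So an oracle that enumerates $\A$ enumerates the unsolvable terms. By Fact~\ref{search} it enumerates the machines that do not halt, and therefore decides halting.

Conversely, the halting problem enumerates the axioms of $\HH$. The theory they generate is consistent by parts (2) and (3) of Theorem~\ref{elim}.
\end{proof}

The next theorem is of Rosser's type. The diagonal argument is the one by which Visser \cite{Vi80} found easy terms for r.e.\ theories. It cannot be applied to $\A\omega$ itself, which need not be arithmetical, so we apply it to $\Gamma(\A)$.

\begin{thm}\label{easy}
Let $\A$ be an r.e.\ set of valid equations. There is a term $U$ such that, for every sequence $N_0,N_1,\dots$ of closed terms, recursive or not,
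\[
\bigl(\A\cup\{U\num k=N_k:k\ge0\}\bigr)\omega
\]
is consistent. In particular $\A\omega$ has $2^{\aleph_0}$ pairwise incompatible consistent extensions closed under the $\omega$-rule.
\end{thm}

\begin{proof}
Given a term $V$, search for a finite sequence $N_0,\dots,N_m$ together with a refutation of $\Gamma(\A\cup\{V\num j=N_j:j\le m\})$. Let $f(V,k)$ be the term $N_k$ of the first sequence found, if there is such a term. Take $F$ for $f$ as in Fact~\ref{search}. By the second fixed point theorem (\cite{Ba84} Section 6.5) there is a closed $U$ with $U=_\beta F\code U$.

Suppose that the search ends for $V\equiv U$. Then $U\num j=_\beta N_j$ for all $j\le m$, so the added equations are valid. By Theorem~\ref{elim}(3) there is no refutation, a contradiction.

Hence, for any infinite sequence, every finite part of $\Gamma(\A\cup\{U\num k=N_k:k\ge0\})$ is satisfiable. Now use compactness and Theorem~\ref{elim}(2). For the last assertion let each $N_k$ be $\U^2_1$ or $\U^2_2$.
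\end{proof}

The rule also fails to prove all true universal statements, however they are written as equations, provided that a counterexample makes the two sides separable.

\begin{cor}\label{univ}
Let $\A$ be an r.e.\ set of valid equations. Let $M_k=N_k$ be a recursive sequence of equations such that, whenever the $k$-th Turing machine halts, some $C$ satisfies $CM_k=_{\beta\eta}\I$ and $CN_k=_{\beta\eta}\Om$. Then for some $k$ the $k$-th machine does not halt and $M_k=N_k$ is not in $\A\omega$.
\end{cor}

\begin{proof}
By Fact~\ref{search}, let $C_k$ name the result of a search for such a $C$. The set $\{k:C_kM_k\approx_\A C_kN_k\}$ is r.e. By Theorem~\ref{elim} it contains every $k$ for which $M_k=N_k$ is in $\A\omega$, and it contains no halting machine. Being r.e., it must omit some machine that does not halt.
\end{proof}

\begin{cor}
Let $\A$ be the set of equations that ZFC proves valid. If $M=N$ is in $\A\omega$, then ZFC proves that $M$ is solvable iff $N$ is. Hence, if ZFC is consistent and $G$ names the search for a contradiction in ZFC, returning $\I$ on success, then the valid equation $G=\Om$ is not in $\A\omega$.
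\end{cor}

\begin{proof}
Theorem~\ref{two} was proved within ZFC. So each member of $\Gamma(\A)$, in its intended reading, is a theorem of ZFC. Apply Theorem~\ref{elim}(1), and then G\"odel's second incompleteness theorem.
\end{proof}

In view of \cite{IS05}, one might try to explain these results by placing $\A\omega$ inside a consistent r.e.\ $\lambda$-theory. This cannot be done. It is essential that Theorem~\ref{elim} treats one observation at a time.

\begin{prop}
There is an r.e.\ set $\A\subseteq\HH$ such that no consistent r.e.\ $\lambda$-theory contains $\A\omega$.
\end{prop}

\begin{proof}
Suppose that machine $m$ halts after exactly $t$ steps. Run the head reductions of $E_0,\dots,E_t$ in parallel. Say that \emph{stage $j$ is reached} if at least $j$ of them end. In that case let $n_j$ be the largest number of initial abstractions among the first $j$ head normal forms found, with $n_0=0$. Stage $0$ is reached and stage $t+2$ is not. By Fact~\ref{search} we can compute terms $S_j$, $G_j$, $V_j$ which convert to
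\[
\I,\qquad\lambda y.y\Om^{n_j},\qquad\lambda w_1\dots w_{n_j}.\I
\]
respectively if stage $j$ is reached, and are unsolvable otherwise. By the same Fact we can compute, from an arbitrary $m$, terms $P^m$ and $Q^m$ which are unsolvable if $m$ does not halt, and otherwise satisfy
\begin{align*}
P^m&=_\beta\lambda yz.\,z(G_0yS_0)\dots(G_{t+1}yS_{t+1}),\\
Q^m&=_\beta\lambda yz.\,z(G_0yS_1)\dots(G_{t+1}yS_{t+2}).
\end{align*}
Let $\A$ consist of $\Om=\lambda x.\Om$ and the following equations.
\begin{enumerate}[(a)]
\item $P^mE_k=Q^mE_k$, whenever $m$ does not halt in fewer than $k$ steps.
\item For halting $m$: $S_{t+2}=\Om$, and for $j\le t+1$ both $G_jV_jS_j=S_j$ and $G_jV_jS_{j+1}=S_{j+1}$.
\end{enumerate}
In (b) the two sides are convertible or both unsolvable. In (a) they are both unsolvable unless $m$ halts, with $t\ge k$. In that case let $J$ be the last stage reached, and compare the components $G_jE_kS_j$ and $G_jE_kS_{j+1}$. They are convertible for $j<J$ and unsolvable for $j>J$. They are unsolvable for $j=J$ too, since $E_k\Om^{n_J}$ is. So $\A\subseteq\HH$.

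If $m$ does not halt, then (a) and the $\omega$-rule give $P^m=Q^m$. If $m$ halts, then $P^m=Q^m$ and (b) give $S_j=S_{j+1}$ for all $j\le t+1$. Hence they give $\I=\Om$, which is inconsistent with $\Om=\lambda x.\Om$. So a consistent $\lambda$-theory containing $\A\omega$ contains $P^m=Q^m$ iff $m$ does not halt.
\end{proof}

\section{One More Equation for $\HH\omega$}

We now allow the non-effective axioms of $\HH$. Let $\B$ be equality of B\"ohm trees. Let $\HH^+$ be Morris's theory, which equates $M$ and $N$ when, for all $C$, the term $CM$ has a $\beta$-normal form iff $CN$ has one. Intrigila, Manzonetto and Polonsky \cite{IMP19} proved that $\B\omega=\HH^+$. We borrow from them the idea of rebuilding a term from a sequence on which the $\omega$-rule can act.

The sequences are a variant of those of \cite{BBKV78} and \cite{Ba84} Section 17.4, also used in \cite{IS06}. Put
\[
R_F\equiv\Th\bigl(\lambda ryn.\,y\,[Fn,\ r(y\Om)n^{\mathrm s}]\bigr),
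\qquad \Pi(F)\equiv\lambda y.R_F\,y\,\num0 ,
\]
so that
\begin{equation}\label{seq}
R_F(Y\Om^j)\num j=_\beta Y\Om^j\,\bigl[F\num j,\ R_F(Y\Om^{j+1})\num{j+1}\bigr].
\end{equation}

\begin{lem}\label{pi}\hfill
\begin{enumerate}[\rm(1)]
\item There is a term $\mathbf{Get}$ with $\mathbf{Get}\,\num n\,\Pi(F)=_\beta F\num n$ for all $F$ and $n$.
\item If $F\num n=G\num n$ is in $\HH\omega$ for all $n$, then so is $\Pi(F)=\Pi(G)$.
\item If $F\num n=G\num n$ is in $\B$ for all $n$, then so is $\Pi(F)=\Pi(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $Y\equiv\T_{n+1}$ in (\ref{seq}). For $j\le n$, applying this term to $n-j$ copies of $\I$ and then to $\U^{n+1}_{j+1}$ yields the displayed pair, from which we select either component. So a list of arguments computed from $n$ takes $\Pi(F)$ to $F\num n$. Apply Fact~\ref{search}.

(2) For every closed $Z$, some $Z\Om^j$ is unsolvable. For this $j$, the equation $R_F(Z\Om^j)\num j=R_G(Z\Om^j)\num j$ is in $\HH$. Descending to $j=0$ by (\ref{seq}), we get $\Pi(F)Z=\Pi(G)Z$ in $\HH\omega$. Apply the $\omega$-rule.

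(3) With $Y\equiv y$, (\ref{seq}) determines the B\"ohm tree of $\Pi(F)$ from those of the $F\num j$.
\end{proof}

\begin{rem}
No r.e.\ set $\A$ of valid equations can replace $\HH$ in (2). Let $F_k\num n$ be $\num1$ if machine $k$ halts within $n$ steps, and $\num0$ otherwise. Apply Corollary~\ref{univ} to the equations $\Pi(F_k)=\Pi(\lambda x.\num0)$. We obtain two sequences of numerals which are convertible term by term, and which $\A\omega$ does not prove equal.
\end{rem}

\begin{thm}\label{morris}
There is an equation $\mathbf e$ such that $(\HH\cup\{\mathbf e\})\omega=\HH^+$.
\end{thm}

\begin{proof}
Code nodes by numbers. Let $\sigma$ be a solvable node of the ordinary B\"ohm tree of $M$. Let $\vec y=y_1\dots y_m$ be the variables bound on the path from the root to $\sigma$, those bound at $\sigma$ included. Let $y_j$ be the head variable at $\sigma$, and $q$ the number of children. Put
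\[
g(M,\sigma)\equiv\lambda r\vec y.\,y_j\,(r\,\num{\sigma1}\,\vec y)\dots(r\,\num{\sigma q}\,\vec y),
\]
and leave $g$ undefined elsewhere. It is partial recursive, and it depends on $M$ only through its B\"ohm tree. Take $F$ for $g$ as in Fact~\ref{search}, and put
\[
S_M\equiv\Th\bigl(\lambda rn.\,\mathbf{Get}\,n\,\Pi(F\code M)\,r\bigr),
\qquad M^\circ\equiv S_M\,\num\varepsilon .
\]
If $y_1,\dots,y_l$ are the variables bound strictly above $\sigma$, then
\[
S_M\,\num\sigma\,y_1\dots y_l=_\beta
\lambda y_{l+1}\dots y_m.\,y_j\,(S_M\,\num{\sigma1}\,\vec y)\dots(S_M\,\num{\sigma q}\,\vec y).
\]
At an unsolvable node the left side is unsolvable. By induction on depth, $M^\circ$ and $M$ have the same B\"ohm tree.

Choose $A$ and $B$ with $A\num n=_\beta E_n$ and $B\num n=_\beta E_n^\circ$, and let $\mathbf e$ be $\Pi(A)=\Pi(B)$. By Lemma~\ref{pi}(3) it is in $\B$. By Lemma~\ref{pi}(1) it implies $M=M^\circ$ for all $M$.

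Let $M=N$ be in $\B$. For each $n$, the terms $F\code M\num n$ and $F\code N\num n$ are convertible or both unsolvable. By Lemma~\ref{pi}(2), $M^\circ=N^\circ$ is in $\HH\omega$, and so $M=N$ is in $(\HH\cup\{\mathbf e\})\omega$. Since $\HH\cup\{\mathbf e\}\subseteq\B$, we conclude that $(\HH\cup\{\mathbf e\})\omega=\B\omega=\HH^+$.
\end{proof}

\section{A Complete Equation}\label{last}

Finally we keep the axioms effective and give up validity. We build a model in which the closed terms denote all the r.e.\ elements, as they do for Scott's language LAMBDA \cite{Sc76}. The value of $\Om$ is forced by the method of Baeten and Boerboom \cite{BB79}; for filter models see \cite{ADL04}.

Let $\mathcal V_0,\mathcal V_1,\dots$ be the standard list of the r.e.\ sets of tokens. Put $\nu_0=\{*\}\to*$ and $\nu_{k+1}=\emptyset\to\nu_k$. Let $\W_1$ be the least set which contains $*$, is closed under $\to$, and contains $\langle\{\nu_k\}\to\alpha\rangle$ whenever $\alpha\in\W_1\cap\mathcal V_k$. This is a web, and we now work in $D(\W_1)$. Put $\pi_k\equiv\lambda x_0\dots x_k.x_k$.

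\begin{lem}\label{define}
We have $\nu_j\in\sem{\pi_k}$ iff $j=k$. Moreover $\sem{\Om\pi_k}=\dn(\W_1\cap\mathcal V_k)$.
\end{lem}

\begin{proof}
By (\ref{ext}), $\nu_j\in u$ iff $u$, applied to $j$ copies of $\emptyset$ and then to $\top$, gives $\top$. For $u=\sem{\pi_k}$ the result is $\emptyset$ if $k<j$, and $\top$ if $k=j$. If $k>j$ it is $\sem{\pi_{k-j-1}}$, which is not $\top$ since $\top\cdot v=\top$ for all $v$.

Let $\mathcal G=\{\{\nu_k\}\to\alpha:k\ge0,\ \alpha\in\W_1\cap\mathcal V_k\}$. For the second assertion it suffices to prove $w\cdot w=\dn\mathcal G$, where
\[
w=\sem{\lambda x.xx}=\{\alpha:\alpha^+\in\dn\alpha^-\cdot\dn\alpha^-\}.
\]
If $\gamma\in\mathcal G$ then $\langle\gamma\rangle\in w$, and so $\gamma\in w\cdot w$.

Conversely, call $\alpha$ \emph{good} if $\alpha\in w$ and $\alpha^-\subseteq w$. Every member of $w\cdot w$ lies below $\alpha^+$ for some good $\alpha$. If $\alpha$ is good, there is $\beta\in\alpha^-$ with $\beta^-\subseteq\dn\alpha^-$ and $\alpha^+\le\beta^+$. This $\beta$ is good, and it is a proper subexpression of $\alpha$ unless $\alpha$ has the form $\langle\gamma\rangle$. Repeating the step we reach some $\langle\gamma\rangle\in\W_1$. Then $\gamma\in\mathcal G$ and $\alpha^+\le\gamma$.
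\end{proof}

So from an index of an r.e.\ element we can compute a closed term that denotes it. This applies to $\lambda f$ whenever $f$ is continuous and the relation $\beta\in f(\dn a)$ is r.e. We then say that the term \emph{defines} $f$. Let $\mathcal T$ be the set of equations true in $D(\W_1)$.

\begin{lem}\label{max}
$\mathcal T$ is closed under the $\omega$-rule, and it is a maximal consistent $\lambda$-theory.
\end{lem}

\begin{proof}
Each $\dn a$ is denoted by a closed term, so (\ref{ext}) gives closure under the rule. The model is not trivial, so $\mathcal T$ is consistent. Let $\alpha\in\sem M\setminus\sem N$. For every $L$, some term defines the function with value $\top$ on sets containing $\alpha$ and value $\sem L$ on the others. So $\mathcal T$ and $M=N$ equate every $L$ with a fixed term denoting $\top$.
\end{proof}

The next proof uses a counting argument of the kind behind Post's simple set. In this model one observation of a function may need arbitrarily many arguments, which is what Theorem~\ref{two} excludes for solvability.

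\begin{lem}\label{axioms}
There is an r.e.\ set $\A$ with $\A\omega=\mathcal T$.
\end{lem}

\begin{proof}
Let $M$ and $N$ be arbitrary. Everything below is computed from them. Let $c_0\subseteq c_1\subseteq\cdots$ be a recursive sequence of finite sets with union $\sem M\cup\sem N$, and put
\[
\mathcal J=\{k:c_k\subseteq\sem M\cap\sem N\}.
\]
This is an r.e.\ initial segment of $\mathbb N$, and it is all of $\mathbb N$ if $\sem M=\sem N$. Let $\varphi(k)$ be the first $j$ found with $\nu_j\in\sem{E_k}$, and let it be undefined if there is none.

For $\mathcal X\subseteq\mathbb N$, let $f_{\mathcal X}(v)$ be $\top$ if $\nu_j\in v$ for some $j\in\mathcal X$, and $\emptyset$ otherwise. Let $P$ define $f_{\mathbb N}$ and let $Q$ define $f_{\varphi[\mathcal J]}$. For $L\in\{M,N\}$ let $C_L$ define
\[
u\ \mapsto\ \sem L\cup\bigcup\{\dn c_k:u\cdot\sem{\pi_j}=\top\text{ for all }j\le k\}.
\]
The following equations are true, whether or not $M=N$ is.
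\begin{enumerate}[(a)]
\item $PE_k=QE_k$, for $k\in\mathcal J$. Both sides denote $\top$ if $\varphi(k)$ is defined, and $\emptyset$ otherwise.
\item $C_MP=C_NP$. Both sides denote $\sem M\cup\sem N$.
\item $C_MQ=M$ and $C_NQ=N$. Indeed, suppose that $\sem{Q\pi_j}=\top$ for all $j\le k$. Then $\{0,\dots,k\}\subseteq\varphi[\mathcal J]$, so $\mathcal J$ has more than $k$ members. Hence $k\in\mathcal J$, and $c_k$ adds nothing to $\sem M$ or to $\sem N$.
\end{enumerate}
Let $\A$ consist of these equations, for all $M$ and $N$. It is r.e., and $\A\omega\subseteq\mathcal T$ by Lemma~\ref{max}. If $M=N$ is true, then (a) provides all the premises for $P=Q$. Therefore $\A\omega$ proves
\[
M=C_MQ=C_MP=C_NP=C_NQ=N.\qedhere
\]
\end{proof}

\begin{thm}\label{complete}
There is an equation $\mathbf e$ such that $\{\mathbf e\}\omega$ is a maximal consistent $\lambda$-theory, namely the theory of $D(\W_1)$. Each of its equations has a proof with one application of the $\omega$-rule.
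\end{thm}

\begin{proof}
Enumerate the set $\A$ of Lemma~\ref{axioms} as $A_n=B_n$, and choose $A,B$ with $A\num n=_\beta A_n$ and $B\num n=_\beta B_n$. Let $\mathbf{Fix}$ define the least fixed point operator. Put
\[
\widehat A\equiv\mathbf{Fix}\,(\lambda rn.[An,\ r\,n^{\mathrm s}])\,\num0 ,
\]
and define $\widehat B$ in the same way. The value of $\widehat A$ is the union of the values of the finite lists $[A_0,[A_1,\dots[A_m,\emptyset]\dots]]$, and likewise for $\widehat B$. So $\widehat A=\widehat B$ is true. Hence the equation
\[
\mathbf e:\qquad[\mathbf{Fix},\ \widehat A]=[\lambda f.f(\mathbf{Fix}\,f),\ \widehat B]
\]
is true, and $\{\mathbf e\}\omega\subseteq\mathcal T$. Its first component lets us unfold $\widehat A$ and $\widehat B$. Its second component then gives every $A_n=B_n$, without the $\omega$-rule. The theorem follows from Lemma~\ref{max} and the proof of Lemma~\ref{axioms}.
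\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL04} F.~Alessi, M.~Dezani-Ciancaglini, S.~Lusin. Intersection types and domain operators. \emph{Theoret. Comput. Sci.} 316 (2004), 25--47.

\bibitem{BB79} J.~Baeten, B.~Boerboom. $\Omega$ can be anything it shouldn't be. \emph{Indag. Math.} 41 (1979), 111--120.

\bibitem{Ba84} H.~P. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. Revised edition, North-Holland, 1984.

\bibitem{BBKV78} H.~Barendregt, J.~Bergstra, J.~W. Klop, H.~Volken. Degrees of sensible lambda theories. \emph{J. Symbolic Logic} 43 (1978), 45--55.

\bibitem{Bo68} C.~B\"ohm. Alcune propriet\`a delle forme $\beta$-$\eta$-normali nel $\lambda$-K-calcolo. Pubblicazioni dell'IAC 696, Rome, 1968.

\bibitem{Br16} F.~Breuvart. On the characterization of models of $\HH^*$: the semantical aspect. \emph{Log. Methods Comput. Sci.} 12(2) (2016).

\bibitem{CDR78} M.~Coppo, M.~Dezani-Ciancaglini, S.~Ronchi Della Rocca. (Semi)-separability of finite sets of terms in Scott's $D_\infty$-models of the $\lambda$-calculus. In \emph{ICALP 1978}, LNCS 62, 142--164.

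\bibitem{Hy76} M.~Hyland. A syntactic characterization of the equality in some models for the lambda calculus. \emph{J. London Math. Soc.} (2) 12 (1976), 361--370.

\bibitem{IMP19} B.~Intrigila, G.~Manzonetto, A.~Polonsky. Degrees of extensionality in the theory of B\"ohm trees and Sall\'e's conjecture. \emph{Log. Methods Comput. Sci.} 15(1) (2019).

\bibitem{IS05} B.~Intrigila, R.~Statman. Some results on extensionality in lambda calculus. \emph{Ann. Pure Appl. Logic} 132 (2005), 109--125.

\bibitem{IS06} B.~Intrigila, R.~Statman. Solution of a problem of Barendregt on sensible $\lambda$-theories. \emph{Log. Methods Comput. Sci.} 2(4:5) (2006).

\bibitem{IS09} B.~Intrigila, R.~Statman. The omega rule is $\Pi^1_1$-complete in the $\lambda\beta$-calculus. \emph{Log. Methods Comput. Sci.} 5(2:6) (2009).

\bibitem{Kr93} J.-L. Krivine. \emph{Lambda-Calculus, Types and Models}. Ellis Horwood, 1993.

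\bibitem{Na75} R.~Nakajima. Infinite normal forms for the $\lambda$-calculus. In \emph{$\lambda$-Calculus and Computer Science Theory}, LNCS 37, 1975, 62--82.

\bibitem{Pl74} G.~D. Plotkin. The $\lambda$-calculus is $\omega$-incomplete. \emph{J. Symbolic Logic} 39 (1974), 313--317.

\bibitem{Sc76} D.~Scott. Data types as lattices. \emph{SIAM J. Comput.} 5 (1976), 522--587.

\bibitem{Vi80} A.~Visser. Numerations, $\lambda$-calculus and arithmetic. In \emph{To H.~B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, Academic Press, 1980, 259--284.

\bibitem{Wa76} C.~P. Wadsworth. The relation between computational and denotational properties for Scott's $D_\infty$-models of the lambda-calculus. \emph{SIAM J. Comput.} 5 (1976), 488--521.

\end{thebibliography}

\end{document}
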